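\documentclass[12pt]{amsart}
\usepackage{bbm}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\caa}{{\mathscr A}}
\newcommand{\cxx}{{\mathscr X}}
\newcommand{\cll}{{\mathscr L}}
\newcommand{\cgg}{{\mathscr G}}
\newcommand{\charfun}{\ensuremath{\mathbbm 1}}
\DeclareMathOperator{\BI}{BI}
\DeclareMathOperator{\card}{card}

\title[Bernstein inequalities for local orthonormal systems]{Bernstein inequalities for local orthonormal systems: \\ a short proof of the geometric characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\caa$ be the family of atoms of a binary filtration on a probability space, and let $S$ be a finite-dimensional space of bounded functions that is stable on these atoms. J.~Gulgowski, A.~Kamont and M.~Passenbrunner proved that the Bernstein inequality $\BI(\caa,S,p,\tau)$ for the associated local orthonormal system is equivalent to a geometric condition on fat chains of atoms.

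We give a short and self-contained proof of this theorem for all $1<p<\infty$ and $0<\tau<p$. Necessity follows from one test function and an absorption argument. For sufficiency, the geometric condition is used to cut rings into atoms, so that no projection has to be estimated on a ring. The proof also shows that the restriction to fat chains can be dropped from the condition.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Piecewise polynomials on nested partitions and orthonormal systems adapted to these partitions give two natural methods of $n$-term approximation. We begin with the earlier work that leads to their comparison.

R.A. DeVore, V. Popov \cite{dp} related $n$-term approximation on dyadic cubes to Besov spaces. They used a combinatorial fact: a sum of $n$ terms supported on dyadic cubes can be rewritten on $O(n)$ disjoint sets, each a cube or a difference of two cubes. Such differences, called rings, are also a basic tool in A. Cohen, R.A. DeVore, P. Petrushev, H. Xu \cite{cdpx} and in Y. Hu, K. Kopotun, X. Yu \cite{hky}. For dyadic rectangular partitions, P. Petrushev \cite{pp} proved that Haar functions and characteristic functions generate the same approximation spaces in $L^p$, $1<p<\infty$. Expansions into atoms and into Haar functions on regular grids in measure spaces were studied by D. Smania \cite{smania}.

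J. Gulgowski, A. Kamont, M. Passenbrunner \cite{part1,part2,part3} considered arbitrary binary partitions and general local spaces. In this generality the analogue of Petrushev's theorem can fail. Its validity depends on a Bernstein inequality \cite[Theorem 2.6]{part2}, and the main result of \cite{part2} characterizes this inequality geometrically. We know of no proof of that result other than the original one. The purpose of this note is to give a simpler proof.

\subsection{Setting and statement of the theorem.}
We work on a probability space $(\Omega,\mathscr F,|\cdot|)$ with a \emph{binary} filtration $(\mathscr F_n)_{n\geq 0}$. Thus $\mathscr F_0$ is trivial, and $\mathscr F_n$ arises from $\mathscr F_{n-1}$ by splitting one atom $A_n$ into two atoms $A_n'$, $A_n''$ of positive measure, the \emph{children} of $A_n$. We write $\caa$ for the family of all atoms of all the $\mathscr F_n$, and $\|f\|_A$ for the norm of $f$ in $L^\infty(A)$.

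Fix a finite-dimensional space $S\subset L^\infty(\Omega)$ of real or complex functions such that, for some $c_1,c_2\in(0,1]$,
\begin{equation}\label{eq:stab}
 \big|\{\omega\in A: |f(\omega)|\geq c_1\|f\|_A\}\big|\geq c_2|A|,\qquad f\in S,\ A\in\caa.
\end{equation}
Put $S(E)=\{f\charfun_E:f\in S\}$ for $E\in\mathscr F$. Let $P_n$ be the orthoprojector onto the sum of the spaces $S(A)$ over the atoms $A$ of $\mathscr F_n$, and let $Q_0=P_0$ and $Q_n=P_n-P_{n-1}$ for $n\geq 1$. Orthonormal bases of the ranges of the $Q_n$ together form a \emph{local orthonormal system}. Finally, let
\[
 \Sigma_n(S)=\Big\{\sum_{j=1}^n f_j\charfun_{D_j}: f_j\in S,\ D_j\in\caa\Big\}.
\]
For $1<p<\infty$ and $0<\tau<p$, the \emph{Bernstein inequality} $\BI(\caa,S,p,\tau)$ is the statement that, with one constant $C$ for all $n\geq 1$,
\begin{equation}\label{eq:BI}
 \Big(\sum_{j\geq 0}\|Q_jg\|_p^\tau\Big)^{1/\tau}\leq Cn^{1/\tau-1/p}\|g\|_p,\qquad g\in\Sigma_n(S).
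\end{equation}

A \emph{full chain} is a sequence $\cxx=(X_i)_{i=0}^m$ of atoms in which each $X_i$, $i\geq 1$, is a child of $X_{i-1}$. It is \emph{$\rho$-fat} if $|X_m|\geq\rho|X_0|$. The geometric inequality for $\cxx$ is
\begin{equation}\label{eq:geom}
 \Big(\sum_{i=1}^m\|f\charfun_{X_{i-1}\setminus X_i}\|_p^\tau\Big)^{1/\tau}\leq M\|f\charfun_{X_0\setminus X_m}\|_p,\qquad f\in S.
\end{equation}

\begin{theo}\label{thm:main}
Let $1<p<\infty$ and $0<\tau<p$. The following are equivalent.
\begin{enumerate}[(i)]
\item The Bernstein inequality $\BI(\caa,S,p,\tau)$ holds.
\item Inequality \eqref{eq:BI} holds for $n=2$, with some constant $C$.
\item There are $\rho\in(0,1)$ and $M$ such that \eqref{eq:geom} holds for all $\rho$-fat full chains.
\item There is $M$ such that \eqref{eq:geom} holds for all full chains.
\end{enumerate}
\end{theo}

The equivalence of (i) and (iii) is \cite[Theorem 1.1]{part2}, where (iii) is called $\mathrm{w2}^*$. The reduction to $n=2$ is also proved there. Condition (iv) is not stated in \cite{part2}, and it is the form that makes the proof short.

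The proof in \cite{part2} passes through two further conditions, $\mathrm{w1}$ and $\mathrm{w2}$, and through separate Bernstein inequalities for atoms and for rings. It uses the pointwise estimates for orthonormal functions from \cite{part1}, lower bounds for the $Q_j$ and a covering of the unit sphere of $S$. It also treats $\tau\leq 1$ and $\tau>1$ separately. Of all this we keep only a version of $\mathrm{w1}$, Lemma~\ref{lem:weights}, which takes a few lines. The rest is replaced by two observations.
\begin{itemize}
\item Testing \eqref{eq:BI} on a ring gives \eqref{eq:geom} up to an error term. On a very fat chain, the error is a small multiple of the best constant in \eqref{eq:geom} itself, so it can be absorbed.
\item Condition (iv) says that a ring can be cut into atoms at a bounded cost. After all rings are cut, $g\in\Sigma_n(S)$ is a sum over disjoint atoms, possibly very many. For such sums, one bound for $Q_j$ by positive quantities is enough.
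\end{itemize}
Several ingredients go back to \cite{dp,part1,part2}, and we indicate this where they occur. All of them are proved below.

\section{Definitions and preliminaries}\label{sec:prelim}

The exponents $p,\tau$ are fixed, and $g$ always denotes a bounded measurable function. We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $c_1,c_2,\dim S,p$ and $\tau$.

\subsection{Atoms and chains.}
Two atoms are either nested or disjoint. The atoms containing a given atom $X$ form a full chain from $\Omega$ to $X$. For a full chain $\cxx=(X_i)_{i=0}^m$ we always write
\[
 B_i=X_{i-1}\setminus X_i,\qquad R=X_0\setminus X_m.
\]
The sets $B_1,\ldots,B_m$ are disjoint atoms, and their union $R$ is the \emph{ring} of $\cxx$. Let $K(\cxx)$ be the least nonnegative number such that
\[
 \sum_{i=1}^m\|f\charfun_{B_i}\|_p^\tau\leq K(\cxx)\|f\charfun_R\|_p^\tau,\qquad f\in S.
\]
Then $K(\cxx)\leq m<\infty$, and \eqref{eq:geom} means that $K(\cxx)\leq M^\tau$.

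If $X$ is a child of $A$, let $w(X)\in[0,1]$ be the least number such that
\begin{equation}\label{eq:w}
 \|f\charfun_{A\setminus X}\|_p\leq w(X)\|f\charfun_A\|_p,\qquad f\in S.
\end{equation}
This is the quantity $\varepsilon_{\mathrm b(X),p}$ of \cite[Section 3.1]{part2}. We also put $w(\Omega)=1$.

\subsection{Local projections.}
Let $\rho_0=1-c_2/2\in[1/2,1)$. Suppose that $A$ is an atom and $E\subset A$ satisfies $|E|\geq\rho_0|A|$. Then $E$ meets the set in \eqref{eq:stab} in measure at least $c_2|A|/2$, and hence
\begin{equation}\label{eq:remez}
 |A|^{1/q}\|f\|_A\lesssim\|f\charfun_E\|_q,\qquad f\in S,\ q\in\{2,p\}.
\end{equation}

Denote by $P_A$ the orthoprojector onto $S(A)$. For $h=P_Ag$, inequality \eqref{eq:remez} gives
\[
 |A|\,\|h\|_A^2\lesssim\|h\|_2^2=\langle g,h\rangle\leq\|g\charfun_A\|_1\|h\|_A.
\]
So $\|h\|_A\lesssim|A|^{-1}\|g\charfun_A\|_1$, as in \cite[Section 4]{part1}. By H\"older's inequality,
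\begin{equation}\label{eq:P}
 \|P_Ag\|_p\lesssim|A|^{1/p-1/r}\|g\charfun_A\|_r,\qquad 1\leq r\leq p.
\end{equation}

We have $Q_0=P_\Omega$. For $j\geq 1$ and $A=A_j$, the operator $Q_j$ equals
\begin{equation}\label{eq:Q}
 Q_A:=P_{A'}+P_{A''}-P_A.
\end{equation}
It is an orthoprojector with range in $S(A')\oplus S(A'')$, and $Q_Ag=0$ whenever $g\charfun_A\in S(A)$. Taking $r=p$ in \eqref{eq:P} shows that $\|Q_Ag\|_p\lesssim\|g\|_p$.

\section{The geometric condition and the Bernstein inequality}\label{sec:proof}

Section~\ref{sec:bounds} contains two estimates involving the weights $w$. Necessity of the geometric condition is proved in Section~\ref{sec:nec}. In Section~\ref{sec:chains} we pass from fat chains to arbitrary chains, and in Section~\ref{sec:atoms} we treat sums over disjoint atoms. Section~\ref{sec:general} reduces the general case to such sums.

\subsection{Bounds for the operators $Q_A$ and for the weights}\label{sec:bounds}
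The first lemma takes the place of \cite[Corollary 3.3]{part2}.

\begin{lem}\label{lem:Q}
If $A$ is an atom with children $A'$ and $A''$, then
\[
 \|Q_Ag\|_p\lesssim w(A')\|P_{A'}g\|_p+w(A'')\|P_{A''}g\|_p.
\]
\end{lem}
\begin{proof}
Since $Q_A=Q_AP_{A'}+Q_AP_{A''}$, it suffices to estimate $Q_A(f\charfun_X)$ for $f\in S$ and a child $X$ of $A$. Put $a=\|f\charfun_X\|_p$ and $b=\|f\charfun_{A\setminus X}\|_p$. The identity $Q_A(f\charfun_X)=-Q_A(f\charfun_{A\setminus X})$ gives $\|Q_A(f\charfun_X)\|_p\lesssim\min(a,b)$. By \eqref{eq:w}, we have $b\leq 2w(X)\max(a,b)$. As $ab=\min(a,b)\max(a,b)$, it follows that $\min(a,b)\leq 2w(X)a$.
\end{proof}

The second lemma is a quantitative form of the implication $\mathrm{w2}^*\Rightarrow\mathrm{w1}$ of \cite{part2}. It serves in both directions of the theorem.

\begin{lem}\label{lem:weights}
Every $\rho_0$-fat full chain $\cxx=(X_i)_{i=0}^m$ satisfies
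$\sum_{i=1}^m w(X_i)^\tau\lesssim K(\cxx)$.
\end{lem}
\begin{proof}
Choose $e_1,\ldots,e_d\in S$ whose restrictions to $X_0$ form an orthonormal basis of $S(X_0)$ for the normalized measure on $X_0$. Then $\|e_k\|_{X_0}\lesssim 1$ by \eqref{eq:remez}. The coefficients of $f\in S$ in this basis are at most $\|f\|_{X_0}$ in modulus, and \eqref{eq:remez} with $E=X_{i-1}$ gives $\|f\|_{X_0}\lesssim|X_0|^{-1/p}\|f\charfun_{X_{i-1}}\|_p$. Therefore
\[
 w(X_i)\lesssim|X_0|^{-1/p}\sum_{k=1}^d\|e_k\charfun_{B_i}\|_p.
\]
Taking $\tau$-th powers and summing over $i$, we get
\[
 \sum_{i=1}^m w(X_i)^\tau\lesssim K(\cxx)\,|X_0|^{-\tau/p}\sum_{k=1}^d\|e_k\charfun_R\|_p^\tau\lesssim K(\cxx).\qedhere
\]
\end{proof}

\subsection{Necessity of the geometric condition}\label{sec:nec}
We use the same test function as \cite{part2}. For general Haar systems, a direct computation with it appears in \cite[Section 2.3]{part3}.

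\begin{prop}\label{prop:nec}
If \eqref{eq:BI} holds for $n=2$ with a constant $C$, then condition {\rm(iii)} of Theorem~\ref{thm:main} holds.
\end{prop}
\begin{proof}
Let $\rho\in[\rho_0,1)$, let $\cxx=(X_i)_{i=0}^m$ be a $\rho$-fat full chain, and let $f\in S$. Put
\[
 g=f\charfun_R=f\charfun_{X_0}-f\charfun_{X_m}\in\Sigma_2(S).
\]
On $B_i$ we have $P_{B_i}g=f$ and $P_{X_i}g=0$. So \eqref{eq:Q} gives $f=Q_{X_{i-1}}g+P_{X_{i-1}}g$ on $B_i$, and by \eqref{eq:w},
\[
 \|f\charfun_{B_i}\|_p\leq\|Q_{X_{i-1}}g\|_p+w(X_i)\|P_{X_{i-1}}g\|_p.
\]
Since $|R|\leq(1-\rho)|X_0|$ and $|X_{i-1}|\geq|X_0|/2$, inequality \eqref{eq:P} with $r=1$ and H\"older's inequality on $R$ yield
\[
 \|P_{X_{i-1}}g\|_p\lesssim\Big(\frac{|R|}{|X_{i-1}|}\Big)^{1-1/p}\|g\|_p\lesssim(1-\rho)^{1-1/p}\|g\|_p.
\]
Now sum the $\tau$-th powers over $i$, and apply \eqref{eq:BI} and Lemma~\ref{lem:weights}. As $f\in S$ was arbitrary, we obtain
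\[
 K(\cxx)\leq C_1C^\tau+C_1(1-\rho)^{\tau(1-1/p)}K(\cxx),
\]
where $C_1$ depends neither on $\rho$ nor on $\cxx$. Fix $\rho$ so close to $1$ that $C_1(1-\rho)^{\tau(1-1/p)}\leq 1/2$. Since $K(\cxx)$ is finite, it follows that $K(\cxx)\leq 2C_1C^\tau$.
\end{proof}

\subsection{From fat chains to arbitrary chains}\label{sec:chains}
Condition (iii) remains true when $\rho$ is increased, so whenever we assume it we take $\rho\geq\rho_0$. From now on, implied constants may also depend on $\rho$ and $M$. The decomposition into fat blocks used below, and part (b), follow \cite[Lemmas 3.7 and 3.10]{part2}.

\begin{lem}\label{lem:chains}
Assume condition {\rm(iii)} and let $\delta>0$. Then every full chain $\cxx=(X_i)_{i=0}^m$ satisfies
\[
 \text{\rm(a)}\quad K(\cxx)\lesssim 1,\qquad\qquad
 \text{\rm(b)}\quad\sum_{i=0}^m w(X_i)^\tau\Big(\frac{|X_m|}{|X_i|}\Big)^\delta\lesssim 1,
\]
where the constant in {\rm(b)} also depends on $\delta$.
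\end{lem}
\begin{proof}
Define $0=t_0<\cdots<t_\ell=m$ as follows. If $t_k<m$, let $t_{k+1}$ be the first index $i$ with $|X_i|<\rho|X_{t_k}|$, or $m$ if there is no such index. Put $Y_k=X_{t_k}$, and $I_k=\{t_k+1,\ldots,t_{k+1}\}$ for $0\leq k<\ell$. Then
\begin{equation}\label{eq:decay}
 |Y_{k+1}|<\rho|Y_k|,\qquad 0\leq k\leq\ell-2.
\end{equation}
The chain from $X_{t_k}$ to $X_{t_{k+1}-1}$ is $\rho$-fat. We apply \eqref{eq:geom} and Lemma~\ref{lem:weights} to it, and estimate the remaining term $i=t_{k+1}$ trivially. This gives, for $f\in S$,
\begin{equation}\label{eq:block}
 \sum_{i\in I_k}\|f\charfun_{B_i}\|_p^\tau\lesssim\|f\charfun_{R\cap Y_k}\|_p^\tau,\qquad
 \sum_{i\in I_k}w(X_i)^\tau\lesssim 1.
\end{equation}

For (a), note that
\[
 \|f\charfun_{R\cap Y_k}\|_p^p\lesssim\frac{|Y_k|}{|X_0|}\,\|f\charfun_R\|_p^p.
\]
This is trivial if $|Y_k|\geq(1-\rho_0)|X_0|$. Otherwise $|R|\geq\rho_0|X_0|$, the left side is at most $|Y_k|\,\|f\|_{X_0}^p$, and \eqref{eq:remez} applies with $E=R$. By \eqref{eq:decay}, we have $|Y_k|\leq\rho^k|X_0|$ for $k<\ell$. Summing the first estimate in \eqref{eq:block} over $k$ gives $K(\cxx)\lesssim\sum_{k\geq 0}\rho^{k\tau/p}$.

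For (b), the term $i=0$ is at most $1$. For $i\in I_k$, inequality \eqref{eq:decay} gives $|X_m|/|X_i|\leq|Y_\ell|/|Y_{k+1}|\leq\rho^{\ell-k-2}$. So the second estimate in \eqref{eq:block} bounds the remaining terms by a multiple of the geometric sum $\sum_{k<\ell}\rho^{\delta(\ell-k-2)}$.
\end{proof}

\subsection{Sums over disjoint atoms}\label{sec:atoms}
In the next proposition the constant does not depend on the number of atoms. The exponent $r$ in its proof combines the two cases of \cite[Section 3.5]{part2} into one.

\begin{prop}\label{prop:atoms}
Assume condition {\rm(iii)}. Let $\cll$ be a finite partition of $\Omega$ into atoms, and suppose that $g\charfun_L\in S(L)$ for all $L\in\cll$. Then
\[
 \sum_{j\geq 0}\|Q_jg\|_p^\tau\lesssim\sum_{L\in\cll}\|g\charfun_L\|_p^\tau.
\]
\end{prop}
\begin{proof}
If $A$ is contained in a member of $\cll$, then $Q_Ag=0$. Otherwise both children of $A$ are unions of members of $\cll$. Hence Lemma~\ref{lem:Q} and $Q_0=P_\Omega$ give
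\[
 \sum_{j\geq 0}\|Q_jg\|_p^\tau\lesssim\sum_X w(X)^\tau\|P_Xg\|_p^\tau,
\]
where $X$ runs over the atoms that are unions of members of $\cll$. Put $r=\max(1,\tau)<p$ and $\delta=\tau(1/r-1/p)>0$. Using \eqref{eq:P}, then $\tau/r\leq 1$, and then H\"older's inequality on each $L$, we find
\[
 \|P_Xg\|_p^\tau
 \lesssim|X|^{-\delta}\Big(\sum_{L\subset X}\|g\charfun_L\|_r^r\Big)^{\tau/r}
 \leq|X|^{-\delta}\sum_{L\subset X}\|g\charfun_L\|_r^\tau
 \leq\sum_{L\subset X}\Big(\frac{|L|}{|X|}\Big)^\delta\|g\charfun_L\|_p^\tau.
\]
Consequently,
\[
 \sum_{j\geq 0}\|Q_jg\|_p^\tau\lesssim\sum_{L\in\cll}\|g\charfun_L\|_p^\tau\sum_{X\in\caa:\,X\supseteq L}w(X)^\tau\Big(\frac{|L|}{|X|}\Big)^\delta.
\]
The inner sum is bounded by Lemma~\ref{lem:chains}(b), applied to the chain from $\Omega$ to $L$.
\end{proof}

\subsection{The general case}\label{sec:general}
It remains to prove the following version of the ring decomposition of \cite[Lemma 4.1]{dp}.

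\begin{lem}\label{lem:rings}
For every $g\in\Sigma_n(S)$ there are finite partitions $\cll$ and $\cgg$ of $\Omega$ with the following properties.
\begin{enumerate}[(a)]
\item Each $L\in\cll$ is an atom, and $g\charfun_L\in S(L)$.
\item Each $G\in\cgg\setminus\cll$ is the ring of a full chain whose atoms $B_i$ all belong to $\cll$, and $g\charfun_G\in S(G)$.
\item $\card\cgg\leq 6n$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $g=\sum_{j=1}^nf_j\charfun_{D_j}$, and put $J(A)=\{j:D_j\subsetneq A\}$ for $A\in\caa$. Let $\cll$ consist of the maximal atoms $L$ with $J(L)=\emptyset$. For large $N$, every atom of $\mathscr F_N$ lies in one of them, so $\cll$ is a finite partition of $\Omega$. Each $D_j$ either contains $L\in\cll$ or is disjoint from it, which gives (a). If $\cll=\{\Omega\}$, take $\cgg=\cll$. Otherwise, each member of $\cll$ is a child of an atom $A$ with $J(A)\neq\emptyset$.

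Any two of the sets $J(A)$ are nested or disjoint. Such a family of subsets of $\{1,\ldots,n\}$ has at most $2n-1$ nonempty members, as one sees by induction on $n$, applied to the maximal proper subsets in the family.

Fix a nonempty value $J$. The atoms $A$ with $J(A)=J$ contain a common $D_j$, and $J(\cdot)$ is monotone, so they form a full chain $(X_i)_{i=0}^m$. We have $J(B_i)\subset J(X_{i-1})\setminus J(X_i)=\emptyset$, so $B_1,\ldots,B_m\in\cll$. Every $D_j$ that is strictly contained in $X_0$ lies in $X_m$. Hence, on the ring $R$ of this chain, $g$ coincides with the sum of those $f_j$ for which $D_j\supseteq X_0$. Thus $g\charfun_R\in S(R)$.

The members of $\cll$ that are children of atoms of this chain are $B_1,\ldots,B_m$ and at most two children of $X_m$. For each chain with $m\geq 1$, replace $B_1,\ldots,B_m$ by their union $R$. The resulting partition $\cgg$ satisfies (b) and has at most $3(2n-1)$ members.
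\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(iii) are trivial. Proposition~\ref{prop:nec} gives (ii)$\Rightarrow$(iii), and Lemma~\ref{lem:chains}(a) gives (iii)$\Rightarrow$(iv).

Finally, assume (iii). Let $g\in\Sigma_n(S)$, and take $\cll$ and $\cgg$ from Lemma~\ref{lem:rings}. We apply Proposition~\ref{prop:atoms}, then Lemma~\ref{lem:chains}(a) to each ring in $\cgg\setminus\cll$, and then H\"older's inequality with exponent $p/\tau$:
\[
 \sum_{j\geq 0}\|Q_jg\|_p^\tau
 \lesssim\sum_{L\in\cll}\|g\charfun_L\|_p^\tau
 \lesssim\sum_{G\in\cgg}\|g\charfun_G\|_p^\tau
 \leq(6n)^{1-\tau/p}\|g\|_p^\tau.
\]
This is \eqref{eq:BI}.
\end{proof}

\section{Two special cases}\label{sec:special}
Both cases below are discussed in \cite[Section 4]{part2}.

\subsection{Regular filtrations}
Suppose that, for some $c>0$, each child has at least $c$ times the measure of its parent. For $\rho>1-c$, a $\rho$-fat full chain then consists of a single atom. So (iii) holds trivially, and the Bernstein inequality is true for all $1<p<\infty$ and $0<\tau<p$.

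\subsection{General Haar systems}
Let $S$ be the space of constant functions. By condition (iv), the Bernstein inequality holds if and only if there is a constant $M$ such that
\[
 \sum_{i=1}^m|B_i|^{\tau/p}\leq M^\tau\Big(\sum_{i=1}^m|B_i|\Big)^{\tau/p}
\]
along every full chain, whether fat or not.

\end{document}
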